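# A figure-eight proof of the optimal covariance estimates for Schrödinger semigroups with white noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $H=-\frac12\Delta+V+\xi$ on $\mathbb R^d$, $d\in\{1,2\}$, where $\xi$ is white noise and $V$ grows like a power. Djellouli and Gaudreau Lamarre found the order of $\operatorname{Cov}(\operatorname{Tr}e^{-sH},\operatorname{Tr}e^{-tH})$ as $s,t\to0$. We give a short proof of their theorem. Re-rooting two Brownian loops at a point where they meet gives an exact formula for the covariance, and each bound then follows from Jensen's inequality. The proof also gives sharp constants.

## 1. Introduction

Let $d\in\{1,2\}$ and let $\xi$ be standard Gaussian white noise on $\mathbb R^d$. As in [DG], assume that $V_+$ is in the local Kato class and that, for some $a,b,\kappa>0$,
$$V(x)\ge a|x|^\kappa-b\qquad(x\in\mathbb R^d).\tag{1}$$
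Let $p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$. For $\varepsilon\in(0,1]$ put $\xi_\varepsilon=\xi*p_{\varepsilon/2}$ and
$$T_\varepsilon(t)=\operatorname{Tr}e^{-t(-\frac12\Delta+V+\xi_\varepsilon+\rho_\varepsilon)},\qquad 
\rho_\varepsilon=\begin{cases}0,&d=1,\\ \frac1{2\pi}\log(1/\varepsilon),&d=2.\end{cases}$$

The trace $T(t)=\operatorname{Tr}e^{-tH}$ is defined as in [DG]. For $d=1$, $H$ is the operator constructed from its quadratic form in [G1]. For $d=2$ and small $t$, $T(t)$ is the $L^2$ limit of $T_\varepsilon(t)$ as $\varepsilon\to0$, whose existence we reprove below. Set
$$C(s,t)=\operatorname{Cov}(T(s),T(t)),\qquad 
\Phi(s,t)=\frac{(st)^{1-d/2}}{(2\pi)^d\,(s+t)^{d/\kappa}}\int_{\mathbb R^d}e^{-|x|^\kappa}dx .$$

**Theorem.** *Under (1),*
$$\limsup_{(s,t)\to0}\frac{C(s,t)}{\Phi(s,t)}\le a^{-d/\kappa}.$$
*If also $V(x)\le c|x|^\kappa+f$ for some $c,f>0$ and all $x$, then*
$$\liminf_{(s,t)\to0}\frac{C(s,t)}{\Phi(s,t)}\ge c^{-d/\kappa}.$$

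There is no restriction on the ratio $s/t$. Since
$$\Phi(s,t)\asymp\min\{s,t\}^{1-d/2}\max\{s,t\}^{1-d/2-d/\kappa},$$
this contains both halves of the main theorem of [DG].

### Previous results

For $d=1$, Gaudreau Lamarre, Ghosal and Liao [GGL] proved $C(t,t)\lesssim t^{1-1/\kappa}$. For $d=\kappa=1$, the bound $C(s,t)\lesssim(\min\{s,t\}/\max\{s,t\})^{1/4}$ is in [G2]; see also [GGLL]. On bounded planar domains, Gaudreau Lamarre and Pan [GP1] proved $C(t,t)=O(1)$. In [GP2] they found exact variance asymptotics for a different observable, the total mass on a bounded domain.

The optimal order of $C(s,t)$ is due to Djellouli and Gaudreau Lamarre [DG], and theirs is the only earlier proof I know. It starts from a Feynman–Kac formula containing $e^\alpha-1$, where $\alpha$ is the mutual intersection local time of two Brownian bridges. It imports the existence and exponential integrability of intersection local times from [G1, M, GP1]. It then needs:

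- a truncation of $\alpha$, controlled through moments of all orders;
- Hölder estimates separating $\alpha$ from the other factors;
- two-sided asymptotics for the first and second moments of a weighted spatial integral of $\alpha$, which rest on explicit Gaussian formulas and determinant estimates.

### What is new

The exact identity (7) replaces all three steps. Given the background facts that [DG] also uses, the whole proof is Section 3.

The constants in the Theorem are also new. For example, if $V$ is locally bounded and $V(x)/|x|^\kappa\to a_0>0$ at infinity, we may let $a\uparrow a_0$ and $c\downarrow a_0$ to get
$$C(s,t)\sim a_0^{-d/\kappa}\Phi(s,t),\qquad \operatorname{Corr}(T(s),T(t))\sim\Big(\frac{2\sqrt{st}}{s+t}\Big)^{d/\kappa}.$$

The background facts, Lemmas 1 and 2, are known in substance. Sections 4 and 5 give short proofs of them, so no result on intersection local times is quoted. Beyond textbook probability, we use only the Feynman–Kac trace formula, in the forms (3) and (11).

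Several of the tools are classical. Re-rooting is standard for Brownian loop measures [LW]. Inequality (2) is Symanzik's argument for the Golden–Thompson bound; see [S, §9]. Lemma 3 is a version of Varadhan's renormalization [V] and Le Gall's exponential integrability theorem [L]. Its proof uses a stochastic integral representation of Tanaka–Rosen–Yor type, in the form found in [HNS].

## 2. Brownian loops

From now on $0<s,t\le10^{-5}$, $\tau=s+t$, and $\varepsilon,\delta\in(0,1]$.

A *loop of duration $s$* is a continuous $s$-periodic map $\omega:\mathbb R\to\mathbb R^d$. For loops $\omega,\omega'$ of durations $s,t$ and a function $U$ on $\mathbb R^d$, write
$$U[\omega]=\int_0^sU(\omega_u)\,du,\qquad 
\alpha_\varepsilon(\omega,\omega')=\int_0^s\!\!\int_0^tp_\varepsilon(\omega'_v-\omega_u)\,dv\,du,\qquad 
\gamma_\varepsilon(\omega)=\tfrac12\alpha_\varepsilon(\omega,\omega)-s\rho_\varepsilon .$$
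These quantities do not change when a loop is *re-rooted*, that is, replaced by $\omega_{r+\cdot}$ for some $r$.

Let $X,Y$ be independent Brownian bridges from $0$ to $0$, of durations $s,t$, extended periodically. Each coordinate of $X$ is a centered Gaussian process whose increment over any interval of length $w\le s$ has variance $w(s-w)/s$. Hence
$$X_{r+\cdot}-X_r\quad\text{and}\quad X_{-\,\cdot}\quad\text{have the same law as }X.\tag{$*$}$$
Define a measure $\mu_s$ on loops of duration $s$ by
$$\int F\,d\mu_s=(2\pi s)^{-d/2}\int_{\mathbb R^d}\mathbb E\,F(x+X)\,dx .$$
By $(*)$ and the substitution $x\mapsto x-X_r$, the measure $\mu_s$ is invariant under re-rooting.

For any measurable path $\zeta:[0,r]\to\mathbb R^d$, Jensen's inequality in the time variable gives
$$\int_{\mathbb R^d}e^{-\int_0^rV(x+\zeta_u)du}\,dx\le\frac1r\int_0^r\!\!\int_{\mathbb R^d}e^{-rV(x+\zeta_u)}\,dx\,du=\int_{\mathbb R^d}e^{-rV(x)}\,dx.\tag{2}$$

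The classical Feynman–Kac trace formula [S, §9] says that $\operatorname{Tr}e^{-s(-\frac12\Delta+U)}=\int e^{-U[\omega]}\mu_s(d\omega)$ if $U$ is bounded below and $U_+$ is locally Kato. The field $\xi_\varepsilon$ is continuous. It is almost surely $o(|x|^\kappa)$ by Borel–Cantelli, because the suprema of $|\xi_\varepsilon|$ over unit cubes are identically distributed and have all moments. So, almost surely,
$$T_\varepsilon(s)=\int e^{-V[\omega]-\xi_\varepsilon[\omega]-s\rho_\varepsilon}\,\mu_s(d\omega).\tag{3}$$
Since $\mathbb E[\xi_\varepsilon(x)\xi_\delta(y)]=p_{(\varepsilon+\delta)/2}(y-x)$, averaging over the Gaussian noise gives
$$\mathbb E\,T_\varepsilon(s)=\int e^{-V[\omega]+\gamma_\varepsilon(\omega)}\,\mu_s(d\omega),\tag{4}$$
$$\mathbb E[T_\varepsilon(s)T_\delta(t)]=\iint e^{-V[\omega]-V[\omega']+\gamma_\varepsilon(\omega)+\gamma_\delta(\omega')+\alpha_{(\varepsilon+\delta)/2}(\omega,\omega')}\,\mu_s(d\omega)\,\mu_t(d\omega').\tag{5}$$
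Both are finite by (1) and (2), since the $\alpha$ and $\gamma$ terms are bounded for fixed $\varepsilon,\delta$.

We can now state the two background facts. Put $K_\tau=17^{120\sqrt\tau}$. All that matters is that $K_\tau\to1$ as $\tau\to0$.

**Lemma 1.** *For every $z\in\mathbb R^d$, the variable*
$$S_{\varepsilon,\delta}(z)=|\gamma_\varepsilon(X)|+|\gamma_\delta(Y)|+\alpha_{(\varepsilon+\delta)/2}(X,z+Y)$$
*satisfies $\mathbb E\,e^{2S_{\varepsilon,\delta}(z)}\le K_\tau$. Moreover, $\gamma_\varepsilon(X)$, $\gamma_\varepsilon(Y)$ and $\alpha_\varepsilon(X,z+Y)$ converge in probability as $\varepsilon\to0$.*

**Lemma 2.** *As $\varepsilon\to0$, $T_\varepsilon(t)$ converges in $L^2$, and the limit is $T(t)$.*

## 3. Proof of the Theorem

By Lemma 2, it suffices to bound $C_\varepsilon=\operatorname{Cov}(T_\varepsilon(s),T_\varepsilon(t))$ uniformly in $\varepsilon$.

**The figure-eight identity.** Write $\alpha=\alpha_\varepsilon(\omega,\omega')>0$. By (4) and (5),
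$$C_\varepsilon=\iint\alpha\,F\,d\mu_s\,d\mu_t,\qquad F=e^{-V[\omega]-V[\omega']}\,Q,\qquad Q=e^{\gamma_\varepsilon(\omega)+\gamma_\varepsilon(\omega')}\,\frac{e^\alpha-1}{\alpha}.$$
Expand the first factor $\alpha$ as an integral over $(u,v)$. Re-root $\omega$ at time $u$ and $\omega'$ at time $v$. This changes neither $F$ nor the measures, so every pair $(u,v)$ contributes equally:
$$C_\varepsilon=st\iint p_\varepsilon(\omega'_0-\omega_0)\,F(\omega,\omega')\,\mu_s(d\omega)\,\mu_t(d\omega').\tag{6}$$

Let $N$ have density $p_\varepsilon$ and be independent of $X,Y$. Let $Z:[0,\tau]\to\mathbb R^d$ run once around $X$ and then once around $N+Y$. Thus $Z$ is a figure-eight whose two lobes are offset by $N$. Put $R=Q(X,N+Y)$. Since $Q$ is unchanged when both loops are translated by the same vector, (6) reads
$$\boxed{\;C_\varepsilon=\frac{(st)^{1-d/2}}{(2\pi)^d}\;\mathbb E\Big[R\int_{\mathbb R^d}e^{-\int_0^\tau V(x+Z_u)\,du}\,dx\Big].\;}\tag{7}$$

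Because $1\le(e^\alpha-1)/\alpha\le e^\alpha$, we have $|\log R|\le S_{\varepsilon,\varepsilon}(N)$. Lemma 1, applied conditionally on $N$, gives $\mathbb E\,e^{|\log R|}\le K_\tau$. Therefore
$$\mathbb E\,R\le K_\tau,\qquad \mathbb E\log R\ge-\log K_\tau.\tag{8}$$

**Upper bound.** Apply (2) to the path $Z$ in (7). Then (8) and (1) give
$$C_\varepsilon\le K_\tau\frac{(st)^{1-d/2}}{(2\pi)^d}\int_{\mathbb R^d}e^{-\tau V(x)}dx\le K_\tau\,e^{b\tau}\,a^{-d/\kappa}\,\Phi(s,t).$$
Let $\varepsilon\to0$ and then $\tau\to0$.

**Lower bound.** Suppose $V(x)\le c|x|^\kappa+f$. Fix $\eta>0$ and put $c'=c(1+\eta)^\kappa$. Considering the cases $|y|\le\eta|x|$ and $|y|>\eta|x|$ shows that
$$V(x+y)\le c'|x|^\kappa+c(1+1/\eta)^\kappa|y|^\kappa+f.$$
Each $Z_u$ is a centered Gaussian vector with covariance at most $2I$. Hence $\mathbb E\,V(x+Z_u)\le c'|x|^\kappa+D$, where $D$ depends only on $c,f,\kappa,\eta$. Jensen's inequality for $\mathbb E$, with (8), gives
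$$\mathbb E\Big[R\,e^{-\int_0^\tau V(x+Z_u)du}\Big]\ge\exp\Big(\mathbb E\log R-\int_0^\tau\mathbb E\,V(x+Z_u)\,du\Big)\ge K_\tau^{-1}e^{-D\tau}e^{-c'\tau|x|^\kappa}.$$
Integrating over $x$ and using (7), we get
$$C_\varepsilon\ge K_\tau^{-1}e^{-D\tau}(c')^{-d/\kappa}\,\Phi(s,t).$$
Let $\varepsilon\to0$, then $\tau\to0$, then $\eta\to0$. ∎

## 4. Proof of Lemma 1

One estimate for a standard Brownian motion $W$ in $\mathbb R^d$ handles both self-intersections and mutual intersections.

**Lemma 3.** *Let $z\in\mathbb R^d$, let $A\subset\{(u,v):0\le u\le v\le\tau\}$ be a Borel set, and put*
$$M_\varepsilon=\iint_A\big(p_\varepsilon(z+W_v-W_u)-p_{\varepsilon+v-u}(z)\big)\,du\,dv .$$
*Then $\mathbb E\,e^{|M_\varepsilon|/(6\tau)}\le3$, and $M_\varepsilon$ converges in $L^2$ as $\varepsilon\to0$.*

*Proof.* Apply Itô's formula to $r\mapsto p_{\varepsilon+v-r}(z+W_r-W_u)$ on $[u,v]$. The drift vanishes by the heat equation. Integrating over $A$ by stochastic Fubini (the integrand is bounded), we get
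$$M_\varepsilon=\int_0^\tau h_\varepsilon(r)\cdot dW_r,\qquad h_\varepsilon(r)=\iint_A\mathbf 1_{\{u<r<v\}}\nabla p_{\varepsilon+v-r}(z+W_r-W_u)\,du\,dv.\tag{9}$$
For $x\ne0$, the integral $\int_0^\infty|\nabla p_\sigma(x)|\,d\sigma$ equals $1$ if $d=1$ and $1/(\pi|x|)$ if $d=2$. Integrating first in $v$ therefore gives
$$|h_\varepsilon(r)|\le J_r:=\begin{cases}r,&d=1,\\[2pt] \dfrac1\pi\displaystyle\int_0^r\frac{du}{|z+W_r-W_u|},&d=2.\end{cases}$$

We claim that
$$\mathbb E\,e^{J_r^2/(18\tau)}\le2\qquad(0\le r\le\tau).\tag{10}$$
This is clear for $d=1$. For $d=2$ we use the Bessel equation
$$|z+W_r|=|z|+\beta_r+\frac12\int_0^r\frac{du}{|z+W_u|},$$
where $\beta$ is a one-dimensional Brownian motion. It holds for every $z$, including $z=0$ [KS, Proposition 3.3.21]. By time reversal on $[0,r]$, $J_r$ has the law of
$$\tfrac2\pi\big(|z+W_r|-|z|-\beta_r\big)\le|W_r|+|\beta_r|.$$
By Cauchy–Schwarz and scaling, the left side of (10) is then at most
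$$\big(\mathbb E\,e^{2|W_1|^2/9}\;\mathbb E\,e^{2\beta_1^2/9}\big)^{1/2}=(9/5)^{3/4}<2 .$$

Now take $\lambda=\pm1/(6\tau)$. The stochastic exponential $\exp(2\lambda M_\varepsilon-2\lambda^2\int_0^\tau|h_\varepsilon|^2dr)$ has mean at most $1$. So Cauchy–Schwarz, Jensen's inequality and (10) give
$$\big(\mathbb E\,e^{\lambda M_\varepsilon}\big)^2\le\mathbb E\,e^{2\lambda^2\int_0^\tau J_r^2dr}\le\frac1\tau\int_0^\tau\mathbb E\,e^{J_r^2/(18\tau)}dr\le2 .$$
Adding the two signs gives $\mathbb E\,e^{|M_\varepsilon|/(6\tau)}\le2\sqrt2<3$.

Finally, the $v$-integral in (9) converges as $\varepsilon\to0$, because $\sigma\mapsto\nabla p_\sigma(x)$ is integrable and translation is continuous in $L^1$. By dominated convergence in $u$, $h_\varepsilon(r)$ converges whenever $J_r<\infty$. By (10) and dominated convergence again, $h_\varepsilon$ converges in $L^2(dr\otimes\mathbb P)$. Itô's isometry finishes the proof. ∎

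**Proof of Lemma 1.** For $r<s$, the law of $X|_{[0,r]}$ has density
$$p_{s-r}(W_r)/p_s(0)\le s/(s-r)$$
with respect to the law of $W|_{[0,r]}$, and likewise for $Y$. We cut the loops into arcs on which this density is bounded.

*Self-intersections.* Cut the time circle of $X$ into three equal arcs. Any two times lie in the same arc or in consecutive arcs. So, with $A=\{0\le u\le s/3,\ u\le v\le2s/3\}$,
$$\gamma_\varepsilon(X)=\sum_{k=0}^2\Big(\iint_Ap_\varepsilon(X_{v+ks/3}-X_{u+ks/3})\,du\,dv-\frac s3\rho_\varepsilon\Big).$$
By $(*)$, each piece is a functional of a path on $[0,2s/3]$ whose law has density at most $3$ with respect to Wiener measure. Evaluated on $W$, this functional is $M_\varepsilon+m_\varepsilon$, where $M_\varepsilon$ is as in Lemma 3 with $z=0$, and
$$m_\varepsilon=\iint_Ap_{\varepsilon+v-u}(0)\,du\,dv-\frac s3\rho_\varepsilon .$$
If $d=1$, then $\rho_\varepsilon=0$ and the integrand is at most $(v-u)^{-1/2}$. If $d=2$, the logarithmic divergence cancels:
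$$m_\varepsilon=\int_{s/3}^{2s/3}\frac{\log(\varepsilon+w)}{2\pi}\,dw,$$
and this integrand is at most $w^{-1/2}$ in absolute value. In both cases $|m_\varepsilon|\le2\sqrt\tau$, and $m_\varepsilon$ converges as $\varepsilon\to0$. The same applies to $Y$.

*Mutual intersections.* Cut each loop into the two halves leaving its root:
$$\alpha_\varepsilon(X,z+Y)=\sum_{i,j\in\{-1,1\}}\int_0^{s/2}\!\!\int_0^{t/2}p_\varepsilon(z+Y_{jv}-X_{iu})\,dv\,du .$$
By $(*)$, the pair of paths in each piece has density at most $4$ with respect to a pair of independent Brownian motions. Realize the latter as $W_{s/2-u}-W_{s/2}$ and $W_{s/2+v}-W_{s/2}$. The piece then becomes $M_\varepsilon+m_\varepsilon$, with $A=[0,s/2]\times[s/2,\tau/2]$ in Lemma 3 and
$$0\le m_\varepsilon=\int_0^{s/2}\!\!\int_0^{t/2}p_{\varepsilon+u+v}(z)\,dv\,du\le\int_0^{s/2}\!\!\int_0^{t/2}\frac{dv\,du}{2\sqrt{uv}}=\sqrt{st}.$$
Again $|m_\varepsilon|\le2\sqrt\tau$, and $m_\varepsilon$ converges by dominated convergence.

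*Conclusion.* Convergence in probability is preserved by an absolutely continuous change of measure. So every piece converges in probability, which proves the second assertion.

By Lemma 3 and $\tau\le\sqrt\tau$, every piece $P$ satisfies
$$\mathbb E\,e^{|P|/(6\sqrt\tau)}\le4\cdot3\cdot e^{1/3}<17,$$
whatever its mollification parameter. The variable $S=S_{\varepsilon,\delta}(z)$ is at most the sum of the absolute values of $3+3+4=10$ pieces. Convexity gives $\mathbb E\,e^{S/(60\sqrt\tau)}\le17$. Since $120\sqrt\tau\le1$, Jensen's inequality gives $\mathbb E\,e^{2S}\le17^{120\sqrt\tau}$. ∎

## 5. Proof of Lemma 2

Take $s=t$. Formula (5) reads
$$\mathbb E[T_\varepsilon(t)T_\delta(t)]=(2\pi t)^{-d}\iint\mathbb E\big[e^{-V[x+X]-V[y+Y]}\,G_{\varepsilon,\delta}(y-x)\big]\,dx\,dy,$$
where $G_{\varepsilon,\delta}(z)=\exp\big(\gamma_\varepsilon(X)+\gamma_\delta(Y)+\alpha_{(\varepsilon+\delta)/2}(X,z+Y)\big)$.

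By Lemma 1, $G_{\varepsilon,\delta}(z)$ converges in probability as $(\varepsilon,\delta)\to0$ and has second moment at most $K_{2t}$. Since $V$ is bounded below, the inner expectation converges for each $x,y$. By Cauchy–Schwarz it is at most $K_{2t}^{1/2}g(x)g(y)$, where
$$g(x)^2=\mathbb E\,e^{-2V[x+X]}\le e^{2bt}\Big(e^{-2at|x/2|^\kappa}+\mathbb P\big(\max_u|X_u|>|x|/2\big)\Big).$$
The maximum has Gaussian tails, so $g$ is integrable. By dominated convergence, $\mathbb E[T_\varepsilon(t)T_\delta(t)]$ has a finite limit as $(\varepsilon,\delta)\to0$. Hence $\mathbb E(T_\varepsilon(t)-T_\delta(t))^2\to0$, and $T_\varepsilon(t)$ converges in $L^2$. For $d=2$ the limit is $T(t)$ by definition.

For $d=1$ we must identify the limit with the trace of the operator. The Feynman–Kac formula of [G1, Theorem 2.24] holds for locally integrable $V$ that are bounded below and satisfy $V(x)/\log|x|\to\infty$. It states that, almost surely,
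$$T(t)=\int e^{-V[\omega]-\xi(\ell_\omega)}\,\mu_t(d\omega).\tag{11}$$
Here $\ell_\omega\in C_c(\mathbb R)$ is the occupation density of $\omega$ over one period, and $\xi(\ell_\omega)$ is its Wiener integral.

Put $T_0=T$ and let $p_0$ be the Dirac mass. Then
$$\xi_\varepsilon[\omega]=\xi(\ell_\omega*p_{\varepsilon/2}),\qquad\alpha_\varepsilon(\omega,\omega')=\langle\ell_\omega*p_\varepsilon,\ell_{\omega'}\rangle$$
make sense for all $\varepsilon\ge0$, and the second expression is continuous at $\varepsilon=0$. By (11), formula (5) holds for $\varepsilon,\delta\in[0,1]$. By Fatou's lemma, so does the bound in Lemma 1. The argument above now shows that $\mathbb E[T_\varepsilon(t)T_\delta(t)]$ is continuous at $(0,0)$ as a function on $[0,1]^2$. Thus $\mathbb E(T_\varepsilon(t)-T(t))^2\to0$. ∎
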